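\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\calo}{\mathcal O}
\newcommand{\pr}{\mathfrak p}
\newcommand{\gota}{\mathfrak a}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\ov}{\overline}
\newcommand{\sri}{\twoheadrightarrow}
\newcommand{\cp}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fr}{Fr}
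\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A normal form for the Carlitz cyclotomic IMC]{A normal form for the Iwasawa main conjecture of the Carlitz cyclotomic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Main Conjecture proved by Angl\`es, Bandini, Bars and Longhi computes the Fitting ideal of the $\chi$-part of the class group of the $\pr$-cyclotomic extension of $\F_q(\theta)$, for $\chi$ nontrivial. We determine the module itself, for every $\chi$. In a suitable topological basis of the Galois group it is given by an explicit matrix, which depends only on the class group of the bottom layer (on $\deg\pr$ if $\chi$ is trivial). Up to a constant, the determinant of this matrix is the Stickelberger element to any prescribed $p$-adic precision. We deduce a classification of these Iwasawa modules and describe exactly which modules occur in subextensions. The results extend to Carlitz--Hayes towers over other global function fields.
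\end{abstract}

\keywords{Iwasawa Main Conjecture; class groups; Stickelberger series; function fields; cyclotomic extensions; Cartier operator.}
\subjclass[2020]{11R23; 11R60; 11R58; 11M38}
\maketitle

\section{Introduction}
Let $F=\F(\theta)$, where $\F$ has $q=p^e$ elements. Let $\Phi$ be the Carlitz module and $\pr$ a prime of $\F[\theta]$ of degree $d$. Put $F_0:=F(\Phi[\pr])$ and $\calf:=F(\Phi[\pr^\infty])$. Then $\Gal(\calf/F)=\Delta\times\G$, with $\Delta\simeq\Gal(F_0/F)$ of order prime to $p$ and $\G\simeq\Z_p^\N$. By a \emph{layer} we mean any finite extension $L$ of $F_0$ inside $\calf$. We write $C_L$ for the $p$-part of its group of divisor classes of degree zero, and $\calc:=\varprojlim C_L$ for the limit under the norms.

For a character $\chi\colon\Delta\to\ov\Q_p^*$ put $\calo=\calo_\chi:=\Z_p[\chi]$ and $N(\chi):=N\otimes_{\Z_p[\Delta]}\calo$ for any $\Z_p[\Delta]$-module $N$. Let $\Lambda:=\calo[[\G]]$, let $I$ be its augmentation ideal and let $\chi_0$ be the trivial character. Finally let $\Theta(\chi)\in\Lambda$ be the Stickelberger element, denoted $\Theta^\#_\infty(1,\chi)$ in \cite{ABBL} (see Section \ref{SecTate}). For $q>2$ and $\chi\neq\chi_0$, Angl\`es, Bandini, Bars and Longhi \cite[Theorems 5.1 and 5.2]{ABBL} proved that $\calc(\chi)$ is finitely generated and torsion, and that
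\begin{equation}\label{EqIMC}
\Fitt_\Lambda(\calc(\chi))=(\Theta(\chi))\ .
\end{equation}

Bandini and Coscelli \cite{BC} extended \eqref{EqIMC} to Hayes modules, and duals of class groups for the remaining characters are treated in \cite{BBC}. Bley and Popescu \cite{BP} proved an equivariant version for Ritter--Weiss modules. Burns, Daoud and Liang \cite{BDL} strengthened these results by means of a structure theory up to pseudo-isomorphism. They also showed that, in more general towers, the limit of the class groups is often not finitely generated.

Our goal is to find $\calc(\chi)$ up to isomorphism, together with the element $\Theta(\chi)$. We need a little notation.

For $\chi\neq\chi_0$ write $C_{F_0}(\chi)\simeq\bigoplus_{i=1}^r\calo/p^{a_i}$ with $1\leq a_1\leq\dots\leq a_r$. If this group is zero, put $r=1$ and $a_1=0$. For $\chi_0$ put $r=1$ and $a_1=v_p(d)$. In all cases let $\bD:=\diag(p^{a_1},\dots,p^{a_r})$.

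A \emph{topological basis} $x_1,x_2,\dots$ of $\G$ is the image of the standard basis under an isomorphism $\Z_p^\N\simeq\G$. We list the monomials in such a basis by
\[ g_n:=x_1^{k_1}x_2^{k_2}x_3^{k_3}\cdots\qquad\text{for } n=2^{k_1}3^{k_2}5^{k_3}\cdots\ . \]
Fix a $\Z_p$-basis $b_0,\dots,b_{s-1}$ of $M_r(\calo)$ whose entries are algebraic over $\Q$, and a unit $t\in\Z_p^*$ which is transcendental over $\Q$. Put
\begin{equation}\label{EqModel}
\Xi:=\sum_{n\geq1}g_n\sum_{i=0}^{s-1}b_i\,(x_{sn-i}-1)\ ,\qquad \bM:=\bD+t\,\Xi\ \in M_r(\Lambda)\ .
\end{equation}
Our main result is the following (see Theorem \ref{ThmMain}).

\begin{thm}[IMC in normal form]\label{IntroMain}
Let $q$, $\pr$ and $\chi$ be arbitrary and let $m\geq1$. There is a topological basis of $\G$ for which
\begin{enumerate}
\item $\calc(\chi)\simeq\Lambda^r/\bM\Lambda^r$ if $\chi\neq\chi_0$, and $\calc(\chi)\simeq I/\bM I$ if $\chi=\chi_0$;
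\item $\Theta(\chi)=c\,v\det\bM$, with $c\in\calo^*$ and $v\in1+p^mI$.
\end{enumerate}
For every layer $L$, the same formulas over $\calo[\Gal(L/F_0)]$ give $C_L(\chi)$.
\end{thm}

Taking Fitting ideals gives back \eqref{EqIMC}. For example, let $q=3$, $\pr=(\theta^3-\theta^2+1)$ and let $\chi$ be quadratic. The corresponding curve $y^2=-\theta^3+\theta^2-1$ has three rational points, so
\[ \calc(\chi)\simeq\Z_3[[\G]]\Big/\Big(3+t\sum_{n\geq1}g_n(x_n-1)\Big)\ . \]

It is essential that the coordinates $x_n$ belong to the group $\G$. An arbitrary change of variables in the power series ring $\Lambda$ would lose track of the layers, whereas Theorem \ref{IntroMain} describes the class groups of all of them at once. The basis is not canonical, and the factor $v$ cannot be removed (Remark \ref{RemSharp}).

In Section \ref{SecAppl} we deduce that the bottom layer and the Stickelberger ideal are both complete invariants.

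\begin{thm}\label{IntroClass}
Consider two Carlitz cyclotomic extensions in characteristic $p$, possibly with different $q$ and $\pr$, and nontrivial characters $\chi,\chi'$ with $\calo_\chi=\calo_{\chi'}$. The following are equivalent:
\begin{enumerate}
\item $C_{F_0}(\chi)\simeq C_{F_0'}(\chi')$;
\item there is an isomorphism $\G\simeq\G'$ under which $\calc(\chi)\simeq\calc'(\chi')$;
\item there is an isomorphism $\G\simeq\G'$ carrying $(\Theta(\chi))$ to $(\Theta'(\chi'))$.
\end{enumerate}
\end{thm}

We also obtain a converse to the Main Conjecture: a single tower contains every module of the permitted shape.

\begin{thm}\label{IntroConv}
Let $\chi\neq\chi_0$, let $G$ be a countably based abelian pro-$p$ group and let $N$ be an $\calo[[G]]$-module. There is a $G$-extension $\mathcal L/F_0$ inside $\calf$ with $\varprojlim_{L\subset\mathcal L}C_L(\chi)\simeq N$ if and only if $N$ is the cokernel of a square matrix, its coinvariants under every open subgroup are finite, and $N_G\simeq C_{F_0}(\chi)$.
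\end{thm}

Earlier realization theorems of Ozaki \cite{Oz} and Itoh \cite{It} construct $\Z_p$-extensions with prescribed finite Iwasawa modules. In Theorem \ref{IntroConv} the base field and the ramified prime are fixed in advance.

As in \cite{ABBL}, the starting point is the work of Greither and Popescu \cite{GP}, recalled in Section \ref{SecBasic}. It expresses the Stickelberger element as $u\det(1-\Psi)$, where $\Psi$ is a Frobenius matrix and $u$ is a unit. In Section \ref{SecGen} we introduce \emph{generic} elements of an Iwasawa algebra, give a first order criterion for genericity and prove a uniqueness theorem. In Section \ref{SecDef} we verify the criterion for the pair $(\Psi,u)$ by means of the Cartier operator. The normal form follows in Section \ref{SecIMC}.

Several ideas are borrowed from elsewhere. The criterion rests on Weyl differencing and the bias of multilinear forms (see \cite{GW,Lo}), in the spirit of the universality of polynomials of high rank \cite{KZ,HS}. The uniqueness proof is a back and forth argument, as in Iwasawa's characterization of free profinite groups \cite{Iw}. The use of divisor sums in Lemma \ref{LemDiv} follows Erd\H os \cite{Er} and Allouche \cite{Al}.

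The proofs work over a general global function field, with no assumption on its class number, for characters which are nontrivial on the decomposition group of $\pr$. The appendix gives a normal form for the whole module $\calc$ in that setting, with no restriction on the characters.

\section{Basic facts on the tower and its Tate modules}\label{SecBasic}

\subsection{The tower}
From now on $F$ is any global function field with constant field $\F$, and $\pr\neq\infty$ are places of $F$ with $p\nmid\deg\infty$. Let $F_0/F$ be a finite geometric abelian extension whose group $\Delta$ has order prime to $p$. Let $\mathcal K$ be the maximal abelian pro-$p$ extension of $F$ which is unramified outside $\pr$ and totally split at $\infty$. Put $\calf:=F_0\mathcal K$ and $\G:=\Gal(\mathcal K/F)$. Then $\calf/F$ is geometric with group $\Delta\times\G$.

By \cite{Ha}, the tower of the introduction has this form; we call it the \emph{Carlitz case}. We keep the notation $C_L$, $\calc$, $\calo$, $\Lambda$, $I$. A character of $\Delta$ is \emph{good} if it is nontrivial on the decomposition group of $\pr$. In the Carlitz case this means $\chi\neq\chi_0$.

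Let $B\subset F$ be the ring of functions regular outside $\pr$. Let $\Sigma$ consist of $\infty$ and the places other than $\pr$ which ramify in $F_0$, and let $\gota\subset B$ be the ideal of functions vanishing on $\Sigma$. Each $f\in\gota$ gives an Artin--Schreier character
\[ h_f\colon\G\to\F_p\ ,\qquad h_f(g):=gy-y\quad\text{where } y^p-y=f\ . \]
The map $f\mapsto h_f$ is additive. Its image is infinite, because $f$ can have a pole of arbitrarily large order prime to $p$.

Since $H^2(\operatorname{Spec}B,\Z/p)=0$, the group $H^1(\operatorname{Spec}B,\Q_p/\Z_p)$ is divisible. As $p\nmid\deg\infty$, it is the direct sum of the dual of $\G$ and the constant field characters. So the dual of $\G$ is countable and divisible with infinite $p$-torsion, and $\G\simeq\Z_p^\N$.

We write $L_0$ for the largest layer unramified over $F_0$, and $G_0:=\Gal(L_0/F_0)$. Thus $G_0$ is the quotient of $\G$ by the inertia group of $\pr$. It is trivial in the Carlitz case.

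\subsection{Tate modules and the Stickelberger series}\label{SecTate}
Let $L$ be a layer. Put $G:=\Gal(L/F_0)$, $H:=\Delta\times G$ and $\ov L:=L\ov\F$, and let $\g$ be the arithmetic Frobenius in $G_\F:=\Gal(\ov L/L)$. Let $T_p(L)$ be the $p$-adic Tate module of the Jacobian of $L$. Let $T_L$ be that of the Picard $1$-motive attached to the places of $\ov L$ above $\pr$. There is an exact sequence
\begin{equation}\label{EqTate}
0\to T_p(L)\to T_L\to D_L\to0\ ,
\end{equation}
where $D_L$ is the module of $\Z_p$-divisors of degree zero supported on these places. Define $T'_L$ in the same way, using $\Sigma\cup\{\pr\}$ in place of $\pr$.

For a place $v\neq\pr$ of degree $d_v$, let $e_v\in\Z_p[\Delta]$ be the average of the elements of its inertia group. Put
\[ \Theta_L(X):=\prod_{v\neq\pr}(1-e_v\Fr_v^{-1}X^{d_v})^{-1}\in\Z_p[H][[X]]\ , \]
and let $\Theta'_L(X)$ be the same product without the factors at $\Sigma$. We write $\Z_p[H]\cp X$ for the ring of power series whose coefficients tend to zero. We use the following known results.
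\begin{enumerate}
\item[(a)] $T_L/p$ is canonically the group of classes in $\ov L^*/\ov L^{*p}$ whose valuations away from $\pr$ are divisible by $p$ \cite[Proposition 2.9]{GP}.
\item[(b)] $T'_L$ is finitely generated and projective over $\Z_p[H]$, and $(T'_{L'})^{\Gal(L'/L)}=T'_L$ for layers $L\subset L'$ \cite[Theorems 3.1 and 3.9]{GP}.
\item[(c)] $\Theta'_L(X)\in\Z_p[H]\cp X$, and $\Theta'_L(\g^{-1})$ generates the Fitting ideal of $T'_L$ over $\Z_p[H][[G_\F]]$ (\cite[Theorem 4.3]{GP}; see \cite[Proposition 3.2 and Theorem 4.4]{ABBL}).
\item[(d)] There is a natural isomorphism $C_L\simeq T_p(L)/(1-\g)T_p(L)$ \cite[Lemma 4.6]{ABBL}.
\end{enumerate}

\begin{lem}\label{LemProj}
The module $T_L$ is projective over $\Z_p[H]$, and for $L\subset L'$ the norm induces $(T_{L'})_{\Gal(L'/L)}\simeq T_L$. Moreover
\[ \Theta_L(X)=u_L(X)\det\nolimits_{\Z_p[H]}(1-X\g\mid T_L)\qquad\text{with } u_L(X)\in\Z_p[H]\cp X^*\ . \]
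\end{lem}

\begin{proof}
The quotient $T'_L/T_L$ is the permutation module on the places of $\ov L$ above $\Sigma$. Their stabilizers have order prime to $p$, so this module is projective, and hence so is $T_L$. Statement (b) on invariants passes to the submodules $T_L$. For a projective module the norm identifies coinvariants with invariants. This proves the first sentence.

On $T'_L/T_L$ the determinant of $1-X\g$ is $\prod_{v\in\Sigma}(1-e_v\Fr_v^{-1}X^{d_v})$. So it suffices to prove the factorization for $\Theta'_L$ and $P(X):=\det(1-X\g\mid T'_L)$.

On each local factor of $\Z_p[H]$, the constant and leading coefficients of $P$ are units. Hence $\Z_p[H][X]/(P)$ is a quotient of $\Z_p[H][[G_\F]]$, via $\g^{-1}\mapsto X$. Also $P(\g^{-1})$ is not a zero divisor, because $\Z_p[H][[G_\F]]$ is a product of completions of $\Z_p[H][X^{\pm1}]$.

By (c), the elements $P(\g^{-1})$ and $\Theta'_L(\g^{-1})$ generate the same ideal. Division with remainder in $\Z_p[H]\cp X$ therefore gives $\Theta'_L=u_LP$, and $u_L(\g^{-1})$ is a unit. Under any homomorphism $\Z_p[H]\to\ov\F_p$, the series $u_L$ thus becomes a polynomial with constant term $1$ and no roots, that is, $1$. So $u_L-1$ is nilpotent modulo $p$, and $u_L$ is a unit.
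\end{proof}

Put $T:=T_{F_0}$ and $E_1:=\End_{\Z_p[\Delta]}(T)$. This is a product of matrix algebras over the rings $\calo_\chi$, one for each $\Q_p$-conjugacy class of characters. By Lemma \ref{LemProj} and Nakayama's lemma, there is an isomorphism $T[[\G]]\simeq\varprojlim T_L$ of $\Z_p[\Delta][[\G]]$-modules inducing $T[G]\simeq T_L$ for every layer. We call it a \emph{frame}.

In a frame, $\g$ acts through a unit $\Psi\in E_1[[\G]]$. The series $\Theta_L$ and $u_L$ are compatible as $L$ varies. Put $\Theta:=\varprojlim\Theta_L(1)$ and $u:=\varprojlim u_L(1)$. Then
\begin{equation}\label{EqFact}
\Theta=u\det(1-\Psi)\ ,\qquad u\in\Z_p[\Delta][[\G]]^*\ .
\end{equation}
We write $\Theta(\chi)$, $\Psi_\chi$ and $u_\chi$ for the $\chi$-components.

\begin{lem}\label{LemClass}
Let $\vp\colon\G\sri G$ be the projection attached to a layer $L$.
\begin{enumerate}
\item If $\chi$ is good, then $C_L(\chi)\simeq\coker\vp(1-\Psi_\chi)$.
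\item If $L\supset L_0$, then $T_p(L)$ is the inverse image of $T_p(L_0)$ under the norm $T_L\to T_{L_0}$.
\item In the Carlitz case $C_L(\chi_0)\simeq I_G\otimes_{\Z_p[G]}\coker\vp(1-\Psi_{\chi_0})$, where $I_G$ is the augmentation ideal. For $G=1$ the cokernel is $\Z_p/d\Z_p$.
\item If a finite order character $\psi$ of $\G$ does not factor through $G_0$, then $\psi(1-\Psi)$ is invertible in $E_1\otimes\ov\Q_p$.
\end{enumerate}
The isomorphisms are compatible with norms.
\end{lem}

\begin{proof}
(1) The $\g$-coinvariants of $D_L(\chi)$ form the $\chi$-part of the permutation module on the places of $L$ above $\pr$, which is zero. So $1-\g$ is bijective on $D_L(\chi)$. Now use \eqref{EqTate} and (d).

(2) The places above $\pr$ are totally ramified in $L/L_0$, so the norm $D_L\to D_{L_0}$ is an isomorphism.

(3) Here $L_0=F_0$, and $T_p(F_0)(\chi_0)=0$ since $F$ has genus zero. By (2), $T_p(L)(\chi_0)=I_GT_L(\chi_0)$, and (d) gives the formula. Moreover $T(\chi_0)=D_{F_0}\simeq\Z_p[\g]/(1+\g+\dots+\g^{d-1})$, whose coinvariants are $\Z_p/d\Z_p$.

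(4) Let $\psi$ factor through $G$. It does not occur in $D_L\otimes\ov\Q_p$, on which inertia acts trivially. On $T_p(L)\otimes\Q_p$ the map $1-\g$ is bijective, because $C_L$ is finite.
\end{proof}

\section{Generic elements of Iwasawa algebras}\label{SecGen}
In this section $\G$ is any group isomorphic to $\Z_p^\N$, and $E$ is a finite product of matrix algebras over rings of integers of finite unramified extensions of $\Q_p$. Put $\ov E:=E/pE$ and $V:=\Hom(\G,\F_p)$. All homomorphisms are continuous. We view elements of $E[[\G]]$ as $E$-valued measures on $\G$.

\subsection{A first order criterion}

\begin{defin}
An element $\mu\in E[[\G]]$ is \emph{generic} if it has the following property. Let $\vp\colon\G\sri G$ and $G'\sri G$ be surjections, with $G'$ a finite abelian $p$-group. Let $A\in E[G']$ lift $\vp(\mu)$, and let $m\geq1$. Then $\vp$ lifts to a surjection $\vp'\colon\G\sri G'$ with $\vp'(\mu)\equiv A\pmod{p^m}$.
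\end{defin}

For a finite quotient $\vp\colon\G\sri G$ and $h\in V$ put
\[ \partial_{\vp,h}\mu:=\int_\G h(g)\vp(g)\,d\mu(g)\ \in\ov E[G]\ . \]
This is $\F_p$-linear in $h$. The map $g\mapsto\vp(g)(1+h(g)\e)$ extends to the ring homomorphism
\begin{equation}\label{EqEps}
E[[\G]]\to\ov E[G][\e]/(\e^2)\ ,\qquad\mu\mapsto\vp(\mu)+\e\,\partial_{\vp,h}\mu\ .
\end{equation}

\begin{prop}\label{PropCrit}
Suppose that for every finite quotient $\vp\colon\G\sri G$ the map $V\to\ov E[G]$, $h\mapsto\partial_{\vp,h}\mu$, is surjective. Then $\mu$ is generic.
\end{prop}

\begin{proof}
We may assume that $\ker(G'\to G)$ has order $p$. Indeed, the general case follows step by step, changing $A$ after each step by a multiple of $p^m$ so that it lifts the value just obtained.

Let $z$ generate the kernel and put $J:=(z-1)E[G']$. Since $\G$ is a free abelian pro-$p$ group, $\vp$ has a lift $\vp'_0$. Each $h\in V$ gives another lift $\vp'_h:=\vp'_0z^h$. A lift which is not surjective is trivial on $\ker\vp$, so this happens for only finitely many $h$.

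Write $V$ as an increasing union of finite subspaces $V_n$, and put $\mathbf e(x):=\exp(2\pi ix)$. It is enough to show that $\vp'_h(\mu)-\vp'_0(\mu)$, for $h\in V_n$, becomes equidistributed in $J/p^mJ$. So let $\xi\colon J/p^mJ\to\Q/\Z$ be a nonzero homomorphism and put $P(h):=\xi(\vp'_h(\mu)-\vp'_0(\mu))$. We must show that the mean $S_n$ of $\mathbf e(P)$ on $V_n$ tends to zero.

Let $k\geq1$ be maximal with $\xi((z-1)^kE[G'])\neq0$. As $p(z-1)\in(z-1)^2\Z[z]$, the map $x\mapsto\xi((z-1)^kx)$ induces a nonzero linear form $\lambda\colon\ov E[G]\to\frac1p\Z/\Z\simeq\F_p$. The iterated difference of $P$ at $h$ in the directions $h_1,\dots,h_k$ is
\[ \xi\Big(\int\vp'_h\prod_{i=1}^k(z^{h_i}-1)\,d\mu\Big)=\lambda\Big(\int h_1\cdots h_k\,\vp\,d\mu\Big)=:\beta(h_1,\dots,h_k)\ . \]
It is multilinear and independent of $h$. Applying the Cauchy--Schwarz inequality $k$ times, we see that $|S_n|^{2^k}$ is at most the mean of $\mathbf e(\beta)$ on $V_n^k$.

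Single out any one variable. This mean equals the proportion of values of the other variables for which $\beta$ vanishes identically in the chosen one. So it does not decrease if the chosen variable is restricted to a subspace. Doing this $k-1$ times we get, for $n\geq n_0$,
\begin{equation}\label{EqBias}
|S_n|^{2^k}\leq\frac{\#\{(h_1,\dots,h_{k-1})\in V_{n_0}^{k-1}\,:\,\beta(h_1,\dots,h_{k-1},V_n)=0\}}{|V_{n_0}|^{k-1}}\ .
\end{equation}

Suppose that $h_1,\dots,h_{k-1}$ are linearly independent modulo $\Hom(G,\F_p)$. Then the map $\tilde\vp:=(\vp,h_1,\dots,h_{k-1})$ is onto $G\times\F_p^{k-1}$. We have $\beta(h_1,\dots,h_{k-1},h)=\tilde\lambda(\partial_{\tilde\vp,h}\mu)$, where
\[ \tilde\lambda\big(x\cdot(g,c_1,\dots,c_{k-1})\big):=c_1\cdots c_{k-1}\,\lambda(xg)\qquad(x\in\ov E)\ . \]
As $\tilde\lambda\neq0$, the hypothesis shows that $\beta(h_1,\dots,h_{k-1},V_n)\neq0$ for large $n$. By \eqref{EqBias}, $\limsup|S_n|^{2^k}$ is at most the proportion of tuples in $V_{n_0}^{k-1}$ which are dependent modulo $\Hom(G,\F_p)$. This proportion tends to zero as $n_0$ grows.
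\end{proof}

\subsection{The model}
Let $\G'$ be an abelian pro-$p$ group with a finite quotient $G_0$. Call $M\in E[[\G']]$ \emph{regular over $G_0$} if $\psi(M)$ is invertible in $E\otimes\ov\Q_p$ for every finite order character $\psi$ of $\G'$ which does not factor through $G_0$. When $G_0=1$ we just say \emph{regular}.

Define $\Xi\in E[[\G]]$ by \eqref{EqModel}, where now $b_0,\dots,b_{s-1}$ is a $\Z_p$-basis of $E$ with algebraic entries.

\begin{lem}\label{LemModel}\
\begin{enumerate}
\item Let $N$ be a finite $E$-linear combination of the $g_n$. Every element congruent to $N+t\,\Xi$ modulo $p$ is generic.
\item If $\bD\in E$ has algebraic entries and is invertible in $E\otimes\Q_p$, then $\bD+t\,\Xi$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\vp\colon\G\sri G$, and let $h_j\in V$ be the $j$-th coordinate modulo $p$. Only finitely many terms $g_n(x_{sn-i}-1)$ of $\Xi$ have $\vp(x_{sn-i})\neq1$. For large $j$, the character $h_j$ kills the monomials $g_n$ occurring in these terms and in $N$. Hence, by \eqref{EqEps}, for all large $j=sn-i$,
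\[ \partial_{\vp,h_j}(N+t\,\Xi)=t\,b_i\,\vp(g_n)\ . \]
The sequence $\vp(g_n)$ takes every value in $G$ infinitely often, so these elements span $\ov E[G]$. Since $\partial_{\vp,h}$ kills multiples of $p$, Proposition \ref{PropCrit} applies.

(2) The sum $\psi(\Xi)$ is finite, so its entries are algebraic. On each simple factor of $E\otimes\ov\Q_p$, the determinant of $\bD+t\,\psi(\Xi)$ is a polynomial in $t$ with algebraic coefficients and nonzero constant term. It is nonzero because $t$ is transcendental.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{PropBF}
Let $\G'$ be a countably based abelian pro-$p$ group, and let $\vp_0\colon\G\sri G_0$ and $\vp'_0\colon\G'\sri G_0$ be surjections onto a finite group. Let $M\in E[[\G]]$ be generic and let $M'\in E[[\G']]$ be regular over $G_0$, with $\vp_0(M)=\vp'_0(M')$. Let $m\geq1$.
\begin{enumerate}
\item There are a surjection $\alpha\colon\G\sri\G'$ and an element $U\in1+p^mE[[\G']]$ such that
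\[ \vp'_0\circ\alpha=\vp_0\ ,\qquad\vp'_0(U)=1\ ,\qquad\alpha(M)=M'U\ . \]
\item If moreover $\G'\simeq\Z_p^\N$, $M'$ is generic and $M$ is regular over $G_0$, then $\alpha$ can be chosen to be an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
We build a tower of finite groups $G_j$, with compatible surjections $\vp_j\colon\G\sri G_j$ and $\vp'_j\colon\G'\sri G_j$ and compatible elements $U_j\in1+p^mE[G_j]$, such that $U_0=1$ and
\[ \vp_j(M)=\vp'_j(M')\,U_j\ . \]

Suppose that level $j$ is constructed. Take for $\vp'_{j+1}\colon\G'\sri G_{j+1}$ any finite quotient through which $\vp'_j$ factors. Lift $U_j$ to $\tilde U\in1+p^mE[G_{j+1}]$. Then $A:=\vp'_{j+1}(M')\tilde U$ lifts $\vp_j(M)$.

Let $J:=\ker(E[G_{j+1}]\to E[G_j])$. The characters occurring in $J\otimes\ov\Q_p$ do not factor through $G_0$. By regularity, left multiplication by $A$ is injective on the lattice $J$. So $p^nJ\subset p^mAJ$ for some $n$. By genericity, $\vp_j$ lifts to a surjection $\vp_{j+1}$ with
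\[ \vp_{j+1}(M)-A\in J\cap p^nE[G_{j+1}]=p^nJ\ . \]
Hence $\vp_{j+1}(M)=A(1+p^my)$ with $y\in J$, and we put $U_{j+1}:=\tilde U(1+p^my)$.

For (1), choose the $\vp'_j$ so that their kernels have trivial intersection. Then $\G'=\varprojlim G_j$, and we take the limits of the $\vp_j$ and the $U_j$.

In case (2) the same step can be made with the two groups exchanged and $U_j$ replaced by $U_j^{-1}$. Alternating the two kinds of step, we arrange that both $\G$ and $\G'$ map isomorphically onto $\varprojlim G_j$.
\end{proof}

\section{Artin--Schreier deformations}\label{SecDef}
We return to the tower and check the criterion of Proposition \ref{PropCrit} for $(\Psi,u)$. Until Section \ref{SecFrame} we fix a frame and a layer $L$, with projection $\vp\colon\G\sri G$ and $H=\Delta\times G$. The frame identifies $\ov E_1[G]$ with $\End_H(T_L/p)$, and we write $\Psi_L$ for the image of $\Psi$ in this ring. For $f\in\gota$ we abbreviate $\partial_f:=\partial_{\vp,h_f}$. The symbol $\Tr$ without subscript means $\Tr_{\F/\F_p}$.

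\subsection{The Cartier operator}
Let $\Omega$ be the space of differentials of $\ov L$ regular away from $\pr$. We recall the standard properties of the Cartier operator $\sC$ (see \cite{Se}). It satisfies $\sC(x^p\omega)=x\,\sC\omega$, and its fixed points are the forms $dx/x$. It sends a pole of order $n$ to one of order at most $\lceil n/p\rceil$.

Hence $\Omega=\Omega^{\rm ss}\oplus\Omega^{\rm nil}$, where $\sC$ is locally nilpotent on $\Omega^{\rm nil}$ and bijective on $\Omega^{\rm ss}$, and the forms in $\Omega^{\rm ss}$ have at most simple poles. By (a), the logarithmic derivative gives identifications
\[ T_L/p=\Omega^{\sC=1}\ ,\qquad\ov\F\otimes_{\F_p}T_L/p=\Omega^{\rm ss}\ . \]
The projection ${\rm pr}\colon\Omega\to\Omega^{\rm ss}$ commutes with $\sC$, $H$ and $\g$. For $f\in\ov L$ regular away from $\pr$, define an endomorphism of $\Omega^{\rm ss}$ by
\[ \cp f\,\omega:={\rm pr}(f\omega)\ . \]

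\begin{lem}\label{LemSpan}
Let $\mathfrak b$ be a nonzero ideal of $B$. The operators $\cp f$ with $f\in\mathfrak b$ span $\End_{\ov\F[H]}(\Omega^{\rm ss})$ over $\ov\F$. The set of these operators does not depend on $\mathfrak b$.
\end{lem}

\begin{proof}
Let $\ov B\subset\ov L$ be the ring of functions regular away from $\pr$. Fix a nonzero $b\in\mathfrak b$ and a basis $\omega_1,\dots,\omega_n$ of $\Omega^{\rm ss}$. The forms in $b\,\Omega^{\rm ss}$ have bounded poles. So there is $N$ such that no nonzero one has a zero of order $p^N$ or more. We claim that
\[ \ov B\to\Omega^{\oplus n}\ ,\qquad x\mapsto\big(\sC^N(xb\,\omega_i)\big)_i \]
is surjective.

Its image is a $\ov B$-submodule, as one sees on replacing $x$ by $a^{p^N}x$. If the image were proper, there would be a point $Q$ of $\operatorname{Spec}\ov B$ and constants $c_i$, not all zero, such that $\sum c_i\,\sC^N(xb\,\omega_i)$ vanishes at $Q$ for every $x$. This form equals $\sC^N(x\omega)$, with $\omega:=b\sum c_i^{p^N}\omega_i\neq0$. But we can choose $x$ so that $x\omega$ has order exactly $p^N-1$ at $Q$, and then $\sC^N(x\omega)$ does not vanish at $Q$. This proves the claim.

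Let $A\in\End_{\ov\F[H]}(\Omega^{\rm ss})$. Since $\Omega^{\rm ss}$ is projective over $\ov\F[H]$, we have $A=\sum_{\sigma\in H}\sigma A_0\sigma^{-1}$ for some $\ov\F$-linear $A_0$. By the claim there is $x\in b\ov B$ with $\sC^N(x\omega_i)=\sC^N(A_0\omega_i)$ for all $i$, so that $\cp x=A_0$. Then $A=\cp{\sum_\sigma\sigma x}$, and $\sum_\sigma\sigma x\in\ov\F\otimes_\F\mathfrak b$. This proves the first assertion.

The operators $\cp f$ with $f\in\mathfrak b$ form an $\F$-subspace of the space of $H$-endomorphisms commuting with the semilinear map $\g$. That space is an $\F$-form of $\End_{\ov\F[H]}(\Omega^{\rm ss})$, so by the first assertion the subspace is all of it.
\end{proof}

\subsection{Variation of the Frobenius}
Call an $\F_p$-linear form on $\ov E_1[G]$ \emph{invariant} if it kills all commutators $\Psi_Lx-x\Psi_L$. We extend such forms $\ov\F$-linearly to $\ov\F\otimes\ov E_1[G]=\End_{\ov\F[H]}(\Omega^{\rm ss})$.

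\begin{lem}\label{LemFrob}
If $\lambda$ is invariant and $f\in\gota$, then $\lambda(\Psi_L\cp f)\in\F$ and
\[ \lambda(\partial_f\Psi)=-\Tr\lambda(\Psi_L\cp f)\ . \]
\end{lem}

\begin{proof}
For $A\in\ov\F\otimes\ov E_1[G]$ let $A^{(p^i)}$ be obtained by raising the scalars to the power $p^i$. Since $\g$ commutes with $\cp f$, we have $\Psi_L\cp f^{(q)}=\cp f\Psi_L$. Applying $\lambda$ gives the first assertion.

Both sides of the formula are additive in $f$. The $f$ for which $h_f$ factors through $G$ form a proper subgroup of $\gota$, whose complement generates $\gota$. So we may assume that $L':=L(y)$, with $y^p-y=f$, is a layer of degree $p$ over $L$. Its group over $F$ is the product of $H$, which fixes $y$, and the cyclic group generated by $c\colon y\mapsto y+1$.

Put $\e:=c-1$. Modulo $p$ we have $\e^p=0$, and the norm from $L'$ to $L$ is $\e^{p-1}$. In the frame, $T_{L'}/p$ is $(T[G]/p)[\e]/(\e^p)$, and its submodule $T_L/p$ is the image of $T[G]/p$ under multiplication by $\e^{p-1}$. Multiplying instead by $\e^{p-2}$ gives an $H$-linear map $\iota\colon T_L/p\to T_{L'}/p$. By \eqref{EqEps} it satisfies
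\[ \e\,\iota(\omega)=\omega\ ,\qquad\g\,\iota(\omega)=\iota(\Psi_L\omega)+(\partial_f\Psi)\,\omega\ . \]

View all these elements as differentials. The first relation shows that $\iota(\omega)=y\omega+\eta(\omega)$, with $\eta(\omega)$ fixed by $c$ and hence in $\Omega$. The second becomes
\[ (\partial_f\Psi)\,\omega=\g\,\eta(\omega)-\eta(\Psi_L\omega)\ . \]
Moreover $\sC(y\omega)=\sC((y^p-f)\omega)=y\omega-\sC(f\omega)$. As $\iota(\omega)$ is fixed by $\sC$, it follows that
\[ \sC\,\eta(\omega)-\eta(\omega)=\sC(f\omega)\ . \]
Apply ${\rm pr}$ to the last two displays, and put $A:={\rm pr}\circ\eta\in\ov\F\otimes\ov E_1[G]$. We get $\partial_f\Psi=\Psi_LA^{(q)}-A\Psi_L$ and $A-A^{(p)}=\cp f$. Therefore
\[ \partial_f\Psi=\Psi_LA-A\Psi_L-\Psi_L\sum_{i=0}^{e-1}\cp f^{(p^i)}\ , \]
and applying $\lambda$ gives the formula.
\end{proof}

\subsection{Variation of the unit}
For $f\in\gota$ and $j\geq1$ put
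\[ s_j(f):=\sum_{v\notin\Sigma\cup\{\pr\},\ d_v\mid j}\Tr_{\F_v/\F}(f(v))\,\Fr_v^{-j/d_v}\ \in\F[H]\ , \]
where $\F_v$ is the residue field at $v$.

\begin{lem}\label{LemUnit}
Let $f\in\gota$ satisfy $\cp f=0$. Then $s_j(f)=0$ for large $j$ and, with $s(f):=\sum_js_j(f)$,
\[ \partial_fu=-\vp(u)\Tr s(f)\qquad\text{in }\F_p[H]\ . \]
\end{lem}

\begin{proof}
By Lemma \ref{LemFrob}, every invariant form kills $\partial_f\Psi$, so it is a commutator with $\Psi_L$. Hence $\Psi_L+\e\,\partial_f\Psi$ is conjugate to $\Psi_L$ and has the same characteristic polynomial.

We have $h_f(\Fr_v)=\Tr_{\F_v/\F_p}f(v)$ for $v\neq\pr$, and this is zero for $v\in\Sigma$. So \eqref{EqEps} sends the Stickelberger series of a large layer $L'$ to
\[ \Theta_L(X)\Big(1-\e\sum_{j\geq1}\Tr s_j(f)\,X^j\Big)\ . \]
By Lemma \ref{LemProj}, it therefore sends $u_{L'}(X)$ to $u_L(X)$ times the same bracket. Modulo $p$, both $u_{L'}(X)$ and $u_L(X)^{-1}$ are polynomials, so the bracket is a polynomial. Applying this to the multiples of $f$ by elements of $\F$ shows that $s_j(f)=0$ for large $j$. Setting $X=1$ gives the formula.
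\end{proof}

\begin{lem}\label{LemDiv}
For every nonzero $\F$-linear form $\lambda$ on $\F[H]$ there is $f\in\gota$ with $\cp f=0$ and $\lambda(s(f))\neq0$.
\end{lem}

\begin{proof}
By Chebotarev's theorem there is a place $w\notin\Sigma\cup\{\pr\}$ with $\lambda(\Fr_w^{-1})\neq0$. Put $S:=\Sigma\cup\{\pr,w\}$. For $f\in F$ regular outside $S$, let $s'_j(f)$ be the sum defining $s_j(f)$ with the place $w$ omitted.

Let $\Omega'$ be the $\F$-space of differentials of $L$ regular away from $S$. Let $\Omega'(n)$ be the finite subspace of those with poles of order at most $n$. The operator $\sK:=\sC^e$ is $\F$-linear on $\Omega'$.

\smallskip
\noindent{\bf Step 1: a trace formula.}
Let $\phi$ be an endomorphism with zero differential of a smooth projective curve over $\ov\F$, and let $\phi^*\mathcal E\to\mathcal E$ be a map of line bundles. The Woods Hole formula \cite[Corollaire 6.12]{SGA} says that the trace on $H^0(\mathcal E)$ minus the trace on $H^1(\mathcal E)$ is the sum of the traces on the fibres at the fixed points of $\phi$.

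We apply it to the curve of $L$. For $\sigma\in H$ and $j\geq1$, let $\phi$ be induced by the $\F$-endomorphism $a\mapsto(\sigma^{-1}a)^{q^j}$ of $L$. Its fixed points away from $S$ are the points above the places $v$ with $d_v\mid j$ and $\Fr_v^{j/d_v}=\sigma$. As $L/F$ is unramified outside $S$, there is $z\in L$, regular away from $S$, with $\Tr_{L/F}z=1$.

Let $\mathcal E$ be the sheaf of functions vanishing to order at least $n$ above $S$, and let the map be multiplication by $fz$. For large $n$ this map vanishes on the fibres above $S$, and $H^0(\mathcal E)=0$. By Serre duality, the transpose of the map on $H^1(\mathcal E)$ is $\omega\mapsto\sigma\sK^j(fz\omega)$. Thus, for large $n$,
\begin{equation}\label{EqWH}
s'_j(f)=-\sum_{\sigma\in H}\tr\big(\sigma\sK^jfz\mid\Omega'(n)\big)\,\sigma^{-1}\ .
\end{equation}

\noindent{\bf Step 2: two functions.}
The forms killed by a power of $\sK$ have finite codimension in $\Omega'$. So there is a nonzero $f_0\in\gota$, vanishing at $w$, such that a power of $\sK$ kills $f_0\Omega'(1)$.

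By the Chinese remainder theorem there is $f_2\in B$ with $\Tr_{\F_w/\F}f_2(w)=1$ such that $f_1:=f_2/f_0$ is regular outside $\{\pr,w\}$. In particular $f_2\in\gota$. By Lemma \ref{LemSpan}, we can change $f_2$ by an element of $f_0B$ so that also $\cp{f_2}=0$.

For $a\geq0$ and $b\geq1$ put
\[ \tau(a,b):=\lambda\big(s'_{a+b}(f_0^{q^a}f_1)\big)\ . \]
By Lemma \ref{LemUnit}, $s_j(f_2)=0$ for large $j$. So $\tau(0,j)=-\lambda(\Fr_w^{-j/d_w})$ for large multiples $j$ of $d_w$. In particular
\begin{equation}\label{EqNonzero}
\tau(0,j)\neq0\quad\text{for infinitely many } j\ .
\end{equation}

Let $C$ bound the pole orders of $f_0$, $f_1$ and $f_1z$ in $L$. The operators which occur in \eqref{EqWH} for $\tau(a,b)$ are $\sigma\sK^bf_0\sK^af_1z$. They map $\Omega'(n)$ into $\Omega'(\lceil n/2\rceil+C)$. So all their traces can be computed on the fixed space $\Omega'(2C+1)$.

Choose $k\geq1$ and a positive multiple $\pi$ of $(2k)!$ such that $\sK^{k+\pi}=\sK^k$ on the finite set $\Omega'(4C+1)$. Then $\sK^k$ maps this set into $\Omega'(1)$ and kills $f_0\Omega'(1)$. It follows that $\tau(a,b)$ has period $\pi$ in $a$ for $a\geq k$, has period $\pi$ in $b$ for $b\geq k$, and vanishes when $a,b\geq k$.

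\smallskip
\noindent{\bf Step 3: divisor sums.}
For $N\geq k$ put $f_{(N)}:=f_0^{q^N}f_1=f_0^{q^N-1}f_2$. This function lies in $\gota$ and vanishes at $w$. The operator $\sK^{N+k}f_{(N)}=\sK^kf_0\sK^Nf_1$ kills $\Omega'(1)$, so $\cp{f_{(N)}}=0$.

If $a\in[0,j)$ is the residue of $N$ modulo $j$, then $f_0(v)^{q^N}=f_0(v)^{q^a}$ whenever $d_v\mid j$. Hence $\lambda(s_j(f_{(N)}))=\tau(a,j-a)$. For $j\geq2k$ this is zero unless $j$ divides $N-i$ for some $i$ with $|i|<k$, and such an $i$ is unique. The value is then $\tau(i,j-i)$ if $i\geq0$, and $\tau(j+i,-i)$ if $i<0$.

For each $i$, this value has period $\pi$ in $j\geq2k$. Extend it to a function $c_i(j)$ of period $\pi$ on all $j\geq1$. Collecting the contributions of the $j<2k$ in a function $\rho$ of period $\pi$, we obtain
\begin{equation}\label{EqDiv}
\lambda(s(f_{(N)}))=\rho(N)+\sum_{|i|<k}\delta_i(N-i)\ ,\qquad\delta_i(n):=\sum_{j\mid n}c_i(j)\ .
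\end{equation}
By \eqref{EqNonzero}, $c_0\neq0$. So we can fix $n_0$ with $\delta_0(n_0)\neq0$.

If $\ell\equiv1\pmod\pi$ is a prime not dividing $n$, then $\delta_i(n\ell^a)=(a+1)\delta_i(n)$. So $\delta_i$ vanishes on the integers of $\ell$-adic valuation $p-1$.

For $|i|<k$ choose distinct primes $\ell_i>\max(p,k,n_0)$ which split completely in the splitting field of $(Y^\pi-1)(n_0Y^p-i)$ and satisfy $\ell_i\equiv1\pmod\pi$. For $i\neq0$, Hensel's lemma gives an integer $y_i$ prime to $\ell_i$ with $v_{\ell_i}(n_0y_i^p-i)=p-1$. By Dirichlet's theorem there is a large prime $\ell$ with $\ell\equiv1\pmod\pi$ and $\ell\equiv y_i\pmod{\ell_i^p}$ for all $i\neq0$. For $N=n_0\ell^p$, the value of \eqref{EqDiv} is $\rho(n_0)+\delta_0(n_0)$.

On the other hand, there is a large $N\equiv n_0\pmod\pi$ with $v_{\ell_i}(N-i)=p-1$ for all $i$, including $i=0$. For this $N$ the value is $\rho(n_0)$. One of these two values is nonzero.
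\end{proof}

\subsection{Choice of the frame}\label{SecFrame}

\begin{thm}\label{ThmGeneric}
Any frame can be modified, without changing it at the layer $L_0$, so that $(\Psi,u)\in(E_1\times\Z_p[\Delta])[[\G]]$ is generic.
\end{thm}

\begin{proof}
The elements $U\in E_1[[\G]]$ with image $1$ in $E_1[G_0]$ form a compact group $\mathcal U$. Changing the frame by $U$ replaces $\Psi$ by $U^{-1}\Psi U$ and does not affect $u$.

Let $\vp\colon\G\sri G$ be a finite quotient, with layer $L$. Let $\lambda=(\lambda_1,\lambda_2)$ be a nonzero $\F_p$-linear form on $\ov E_1[G]\times\F_p[H]$. Put
\[ \mathcal U_{\vp,\lambda}:=\{U\in\mathcal U\,:\,\lambda\big(\partial_{\vp,h}(U^{-1}\Psi U,u)\big)\neq0\text{ for some }h\in V\}\ . \]
These are countably many open sets. By Baire's theorem and Proposition \ref{PropCrit}, it suffices to show that each is dense. As the initial frame is arbitrary, it suffices to show that $1$ lies in the closure of $\mathcal U_{\vp,\lambda}$.

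\noindent{\bf Case 1: $\lambda_1$ is invariant and $\lambda_2\neq0$.}
Apply Lemma \ref{LemDiv} to the $\F$-linear extension of $x\mapsto\lambda_2(\vp(u)x)$. After scaling the resulting $f$ by an element of $\F$, Lemma \ref{LemUnit} gives $\lambda_2(\partial_fu)\neq0$. By Lemma \ref{LemFrob}, $\lambda_1(\partial_f\Psi)=0$. So $1\in\mathcal U_{\vp,\lambda}$.

\noindent{\bf Case 2: $\lambda_1$ is invariant and $\lambda_2=0$.}
As $\Psi_L$ is invertible, Lemma \ref{LemSpan} gives $f\in\gota$ with $\lambda_1(\Psi_L\cp f)\neq0$. After scaling $f$, Lemma \ref{LemFrob} gives $\lambda_1(\partial_f\Psi)\neq0$. Again $1\in\mathcal U_{\vp,\lambda}$.

\noindent{\bf Case 3: $\lambda_1$ is not invariant.}
We may assume $1\notin\mathcal U_{\vp,\lambda}$. Choose $A\in E_1[[\G]]$ with $\lambda_1(\vp(\Psi A-A\Psi))\neq0$. Take a topological basis $(x_n)$, with coordinates $h_n\in V$, and put $U_n:=1+(x_n-1)A$. For large $n$ we have $U_n\in\mathcal U$, and \eqref{EqEps} with $h=h_n$ sends $U_n$ to $1+\e\,\vp(A)$. Hence
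\[ \partial_{\vp,h_n}(U_n^{-1}\Psi U_n)=\partial_{\vp,h_n}\Psi+\vp(\Psi A-A\Psi)\ . \]
So $U_n\in\mathcal U_{\vp,\lambda}$ for large $n$, and $U_n\to1$.
\end{proof}

\section{The main conjecture in normal form}\label{SecIMC}
Let $\mathcal X$ be a nonempty set of characters of $\Delta$, pairwise non-conjugate over $\Q_p$. We require them to be good, except that in the Carlitz case $\chi_0$ is also allowed. For $\chi\in\mathcal X$ define $r_\chi$ and $\bD_\chi$ as in the introduction. Put
\[ E:=\prod_{\chi\in\mathcal X}M_{r_\chi}(\calo_\chi)\ ,\qquad\bD:=(\bD_\chi)_\chi\ ,\qquad\bM=(\bM_\chi)_\chi:=\bD+t\,\Xi\in E[[\G]]\ . \]
Theorem \ref{IntroMain} is the Carlitz case of the following, with $\mathcal X=\{\chi\}$.

\begin{thm}\label{ThmMain}
For every $m\geq1$ there is a topological basis of $\G$ for which the conclusions of Theorem \ref{IntroMain} hold, with the matrices $\bM_\chi$, for all $\chi\in\mathcal X$ simultaneously.
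\end{thm}

\begin{proof}
Choose a frame as in Theorem \ref{ThmGeneric}. We first construct a generic and regular element $M=(M_\chi)_\chi\in E[[\G]]$ with augmentation $\bD$ such that
\begin{equation}\label{EqArith}
\coker M_\chi\simeq\coker(1-\Psi_\chi)\ ,\qquad\Theta(\chi)\in\calo_\chi^*\cdot\det M_\chi\ .
\end{equation}

By Lemma \ref{LemClass}, the augmentation of $1-\Psi_\chi$ has the same cokernel as $\bD_\chi$. If this cokernel is zero, then $1-\Psi_\chi$ is invertible. In that case let $M_\chi$ be the unit $u_\chi\det(1-\Psi_\chi)$ divided by its augmentation.

Otherwise there are invertible matrices $P,Q$ over $\calo_\chi$ such that
\[ P(1-\Psi_\chi)Q=\begin{pmatrix}A_1&A_2\\A_3&A_4\end{pmatrix}\quad\text{has augmentation}\quad\begin{pmatrix}\bD_\chi&0\\0&1\end{pmatrix}\ . \]
The block $A_4$ (possibly empty) is invertible. Let $w$ be the unit $u_\chi\det A_4$ divided by its augmentation, and put
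\[ M_\chi:=(A_1-A_2A_4^{-1}A_3)\cdot\diag(w,1,\dots,1)\ . \]
In both cases \eqref{EqArith} holds, by \eqref{EqFact}. Regularity follows from Lemma \ref{LemClass}: use part (1) and the finiteness of $C_L$ for good characters, and part (4) for $\chi_0$.

To check genericity, let $\vp\colon\G\sri G$ and $G'\sri G$ be given, together with a lift $M'$ of $\vp(M)$. In the first case, lift $\vp(\Psi_\chi)$ arbitrarily and solve the formula defining $M_\chi$ for $u_\chi$. In the second case, lift the images of $u_\chi$, $A_2$, $A_3$, $A_4$ arbitrarily and solve for $A_1$. This is possible because lifts of units are units. Lift the components outside $\mathcal X$ arbitrarily. We obtain a lift of $\vp(\Psi,u)$ which the formulas above turn into $M'$. By Theorem \ref{ThmGeneric}, it can be approximated arbitrarily well by elements $\vp'(\Psi,u)$, with $\vp'$ a surjective lift of $\vp$. Then $\vp'(M)$ approximates $M'$. So $M$ is generic.

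By Lemma \ref{LemModel}, the element $\bM$ formed with the standard basis of $\Z_p^\N$ is also generic and regular, with augmentation $\bD$. Proposition \ref{PropBF}\,(2), with trivial quotient, gives an isomorphism $\alpha\colon\G\to\Z_p^\N$ with $\alpha(M)=\bM U$. Here $U\equiv1\pmod{p^m}$ has augmentation $1$.

Use $\alpha$ to transport the standard basis to $\G$. Then $M_\chi$ and $\bM_\chi$ have the same cokernel, and $\det M_\chi\in(1+p^mI)\det\bM_\chi$. Now \eqref{EqArith} gives the formula for $\Theta(\chi)$, and Lemma \ref{LemClass} gives the formulas for $C_L(\chi)$. Inverse limits are exact on compact modules, so the formulas for $\calc(\chi)$ follow.
\end{proof}

In the Carlitz case $\mathcal X$ may represent all conjugacy classes of characters. So the whole $\Z_p[\Delta][[\G]]$-module $\calc$ is determined, up to an automorphism of $\G$, by the finite $\Z_p[\Delta]$-module $C_{F_0}$ and the integer $v_p(d)$.

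\begin{rem}\label{RemSharp}
No model depending only on $\calo$ and $\bD$ can give $v=1$ in Theorem \ref{IntroMain}. Otherwise the set of ratios $\psi(\Theta(\chi))/\mathbf 1(\Theta(\chi))$, for nontrivial finite order characters $\psi$ of $\G$, would depend only on $\calo$ and $\bD$.

Take $q\geq9$, $\chi=\chi_0$ and $p\nmid d$, so that $\bD=1$. The denominator is $d/(1-q)$. The numerator is the value at $1$ of an $L$-polynomial of degree $nd-2$, where $\pr^n$ is the conductor of $\psi$ and $n\geq2$. For $d=1$ the set therefore contains $1-q$. For $d\geq2$, Weil's theorem shows that all its elements have complex absolute value at least $(q-1)(\sqrt q-1)^{2d-2}/d>q-1$.
\end{rem}

\section{Applications to subextensions and Stickelberger ideals}\label{SecAppl}
The arguments of this section apply to any good character of any tower as in Section \ref{SecBasic}. We fix such a $\chi$ and a basis as in Theorem \ref{ThmMain}, with $\mathcal X=\{\chi\}$.

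\begin{proof}[Proof of Theorem \ref{IntroConv}]
A $G$-extension inside $\calf$ is given by a surjection $\alpha\colon\G\sri G$, and its module is $\coker\alpha(\bM)$. Its coinvariants under open subgroups are the finite groups $C_L(\chi)$. So the conditions are necessary.

Conversely, let $N$ satisfy them. Reduce a square presentation of $N$ by the block decomposition used in the proof of Theorem \ref{ThmMain}. We get $N\simeq\coker M'$, where $M'\in M_r(\calo[[G]])$ has augmentation $\bD$. (If $C_{F_0}(\chi)=0$, then $N=0$ and we take $M'=1$.) Finiteness of the coinvariants shows that $M'$ is regular. By Proposition \ref{PropBF}\,(1), $\alpha(\bM)=M'U$ for some surjection $\alpha$ and some invertible $U$.
\end{proof}

Identify $\calo[[\Z_p]]$ with $\calo[[Y]]$, sending the standard generator to $1+Y$.

\begin{cor}\label{CorZp}
A series $f\in\calo[[Y]]$ generates the image of $(\Theta(\chi))$ under some surjection $\G\sri\Z_p$ if and only if
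\[ f\in\prod_{i=1}^r(p^{a_i},Y)\ ,\qquad f(0)\in p^{a_1+\dots+a_r}\calo^*\ , \]
and $f(\zeta-1)\neq0$ for every $p$-power root of unity $\zeta$.
\end{cor}

\begin{proof}
By Theorem \ref{ThmMain} and Proposition \ref{PropBF}\,(1), these images are the ideals $(\det M')$, where $M'$ is regular and $M'\equiv\bD\pmod Y$. The $i$-th row of such a matrix lies in $(p^{a_i},Y)$, so the conditions are necessary.

Conversely, after scaling $f$ by a unit we can write
\[ f=p^{a_1+\dots+a_r}+\sum_{j=1}^rf_j\,p^{a_1+\dots+a_{r-j}}Y^j\ ,\qquad f_j\in\calo[[Y]]\ . \]
Starting from $\bD$, put $-Y$ in the positions $(i+1,i)$ for $i<r$, and add $Yf_{r+1-i}$ to the entry $(i,r)$ for $i\leq r$. Expanding along the last column shows that the determinant is $f$. The matrix is regular by the last condition on $f$.
\end{proof}

For instance, $f$ may be constant. So whenever $C_{F_0}(\chi)\neq0$, the tower contains a $\Z_p$-extension of $F_0$ with positive $\mu$-invariant. This contrasts with the analog of the Ferrero--Washington theorem for the full Carlitz tower \cite[Theorem 6.3]{ABBL}.

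\begin{proof}[Proof of Theorem \ref{IntroClass}]
If (1) holds, the two modules have the same normal form, which gives (2). Taking Fitting ideals shows that (2) implies (3).

If (3) holds, the two towers give the same set of series in Corollary \ref{CorZp}. This set contains $p^{a_1+\dots+a_r}$ and the series $p^{a_1+\dots+a_r}+t\,p^{a_1+\dots+a_{r-j}}Y^j$ for $1\leq j\leq r$. So it generates the ideal $\prod_i(p^{a_i},Y)$. The least valuation of the coefficient of $Y^j$ in this ideal is $a_1+\dots+a_{r-j}$ for $j<r$, and $0$ for $j\geq r$. These numbers determine the nonzero $a_i$, which gives (1).
\end{proof}

\appendix
\section{All characters over a general base}
For a general tower, characters which are not good can produce trivial zeros. The whole module $\calc$ still has a normal form, built from the single layer $L_0$.

Assume $T\neq0$, since otherwise $\calc=0$, and fix a frame. Let $M_0\in E_1[G_0]$ be the image of $1-\Psi$, and let $K_0\subset T[G_0]$ correspond to $T_p(L_0)$. Put $\G':=\Z_p^\N$ and choose any surjection $\vp'_0\colon\G'\sri G_0$. Let $K\subset T[[\G']]$ be the inverse image of $K_0$, and let $I_0:=\ker(\Z_p[[\G']]\to\Z_p[G_0])$. Form $\Xi\in E_1[[\G']]$ with the standard basis. Choose a finite $E_1$-linear combination $N$ of the $g_n$ with $\vp'_0(N+t\,\Xi)=M_0$.

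\begin{thm}
For all $\nu\in I_0$ outside a set of Haar measure zero, there is an isomorphism $\G\simeq\G'$, compatible with the maps to $G_0$, under which
\[ \calc\simeq K/(N+t\,\Xi+p\nu)K\qquad\text{and}\qquad(\Theta)=\big(\det(N+t\,\Xi+p\nu)\big)\ . \]
\end{thm}

\begin{proof}
Put $M':=N+t\,\Xi+p\nu$. It is generic by Lemma \ref{LemModel}\,(1).

Let $\psi$ be a finite order character of $\G'$ which does not factor through $G_0$. Then $\nu\mapsto\psi(\nu)$ is a nonzero $\Z_p$-linear map on $I_0$, so its fibres have measure zero. The element $\psi(M')$ is invertible except for finitely many values of $\psi(\nu)$. There are countably many $\psi$, so $M'$ is regular over $G_0$ for almost all $\nu$.

Modify the frame as in Theorem \ref{ThmGeneric}; this changes neither $M_0$ nor $K_0$. Then $1-\Psi$ is generic, and it is regular over $G_0$ by Lemma \ref{LemClass}\,(4). Proposition \ref{PropBF}\,(2) identifies $\G$ with $\G'$ so that $1-\Psi=M'U$, with $U$ invertible and $\vp'_0(U)=1$. In particular $UK=K$.

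By Lemma \ref{LemClass}\,(2) and (d), we have $\calc\simeq K/(1-\Psi)K=K/M'K$. The equality of ideals follows from \eqref{EqFact}.
\end{proof}

\end{document}
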